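\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{TheoremABC}{Theorem}
\renewcommand{\theTheoremABC}{\Alph{TheoremABC}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Log}{Log}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \textit{#2}\medskip}

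\begin{document}

\title{Iterated logarithms and sphere bubbling in the Yang--Mills--Higgs flow on gauged holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotics of the Yang--Mills--Higgs flow on gauged holomorphic maps from a closed Riemann surface to a projective manifold with an arbitrary invariant Kähler metric. For such targets holomorphic spheres can bubble off at infinite time.

We prove that the complex gauge transformation which generates the flow agrees, up to a uniformly bounded factor, with $\exp(t\,\xi_0+\log t\;\xi_1+\log\log t\;\xi_2+\cdots)$. The sum is finite and its coefficients are commuting symmetries of a critical point. This extends the iterated logarithm theorem of Haiden--Katzarkov--Kontsevich--Pandit from vector bundles to the vortex equation, in the presence of bubbles.

As applications we obtain the scale of every bubble up to a constant factor, and a description of $\xi_1$ in the style of Kempf's theorem. The bubbles change the coefficients and can create additional logarithms.
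\end{abstract}

\tableofcontents

\section{Introduction}

The Yang--Mills--Higgs flow moves a gauged holomorphic map inside its complexified gauge orbit, in search of a solution of the symplectic vortex equations \cite{CGS,Mu}. When the orbit contains no solution, the complex gauge transformation behind the flow diverges. Geometric invariant theory predicts that the way in which it diverges singles out a canonical degeneration of the initial pair. The main result of this paper describes the divergence up to a bounded error, for every projective target and every initial condition (Theorem \ref{ThmA}). From it we deduce the scales at which spheres bubble off (Theorem \ref{ThmB}) and a variational description of the first logarithmic term (Theorem \ref{ThmC}).

\textbf{Setup.} Let $G$ be a compact connected Lie group with an invariant inner product on its Lie algebra $\mathfrak g$. Let $P$ be a principal $G$-bundle over a closed connected Riemann surface $\Sigma$ with a smooth area form. The target $X$ is a closed $G$-invariant complex submanifold of $\mathbb P(V)$, where $V$ is a unitary representation. It carries a smooth invariant Kähler form with an equivariant moment map $\mu:X\to\mathfrak g$. Neither this form nor its cohomology class has to be related to the embedding.

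\subsection{The flow in the complexified gauge group}

Denote by $\G$ and $\G^c$ the gauge group and its complexification. Let $\mathcal H(P,X)$ be the space of pairs $(A,u)$, where $A$ is a connection on $P$ and $u$ is a section of $P(X):=P\times_GX$ with $\bar\partial_Au=0$. We call the elements of $\p:=\Omega^0(\Sigma,\ii\ad P)$ \emph{Hermitian} and put
$$\Phi(A,u):=\ii\,(*F_A+\mu(u))\in\p .$$
The zeros of $\Phi$ are the vortices. The Yang--Mills--Higgs flow on $\mathcal H(P,X)$ is the negative gradient flow of $\frac12\|\Phi\|_{L^2}^2$. It can be written as
\begin{equation}\label{flow}
(A(t),u(t))=g(t)(A_0,u_0),\qquad \dot g\,g^{-1}=-\Phi(A(t),u(t)),\qquad g(0)=1,
\end{equation}
with $g(t)\in\G^c$.

Solutions exist for all time by work of Lin \cite{Lin} and Venugopalan \cite{Ve}. Venugopalan also showed that a subsequence converges to a critical point, modulo gauge and modulo sphere bubbling. Trautwein \cite{Tr} adapted the method of R\r{a}de \cite{Ra} and proved convergence for analytic targets which are convex at infinity and contain no holomorphic spheres. For these targets, under a further technical hypothesis, he identified the linear term in $\log(g^*g)$ with the dominant weight. His assumptions exclude every compact target with a nontrivial action.

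Below the linear term there is a finer structure. Haiden, Katzarkov, Kontsevich and Pandit found that iterated logarithms govern the flow for quiver representations \cite{HKKP1} and for vector bundles over Riemann surfaces \cite{HKKP2}. Ibáñez Núñez \cite{IN} conjectured the corresponding statement for reductive group actions in finite dimensions. Lam \cite{La} proved this conjecture. He deduced expansions for the Hermitian Yang--Mills flow when the graded sheaf is locally free, and for the Calabi flow near a metric of constant scalar curvature; see \cite{KR} for the Kähler--Ricci flow. The arguments in \cite{HKKP2,La} start from a smooth limit and expand the equation around it. Such an expansion is not available when bubbles form.

\subsection{The main theorem}

Write $\ell_0(t):=t$ and $\ell_{k+1}:=\log\ell_k$.

\begin{TheoremABC}[\textbf{Asymptotics}]\label{ThmA}
Let $(A_0,u_0)\in\mathcal H(P,X)$ and let $g(t)$ solve (\ref{flow}). Then there are $g_0\in\G^c$ and commuting sections $\xi_0,\dots,\xi_n\in\p$ such that, for large $t$,
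\begin{equation}\label{main}
g(t)=b(t)\,e^{x(t)}g_0,\qquad x(t):=t\,\xi_0+\ell_1(t)\,\xi_1+\dots+\ell_n(t)\,\xi_n,
\end{equation}
where $b(t)$ takes its values in a fixed compact subset of $G^c$. Moreover the following holds.
\begin{enumerate}
\item The pairs $e^{x(t)}g_0(A_0,u_0)$ converge to a critical point $(A_\infty,u_\infty)$. The connections converge smoothly, and the sections converge smoothly away from a finite set. Each $\xi_k$ is $A_\infty$-parallel and fixes $u_\infty$, and $\xi_0=-\Phi(A_\infty,u_\infty)$.
\item In every vector bundle associated to $(P,A_0)$, the increasing filtration by the eigenvalues of $g_0^{-1}x(t)g_0$ is holomorphic. This filtration and its labels are invariants of the complexified orbit of $(A_0,u_0)$.
\end{enumerate}
\end{TheoremABC}

\begin{proof}
Section \ref{SecDeg} brings the initial pair into a normal form, Section \ref{SecWeights} constructs $x(t)$, and Section \ref{SecTrap} bounds $b(t)$. The pieces are assembled in Section \ref{SecProofs}.
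\end{proof}

For $X$ a point and $G=U(r)$, this is the expansion of \cite{HKKP2}. In general the bubbles influence the answer, as the simplest example shows.

\begin{Remark}[\textbf{Bubbles change the weights}]\label{RmkEx}
Let $U(1)$ rotate $X=\C\cup\{\infty\}$, with $\mu(0)=0$. Take the trivial connection and a nonconstant meromorphic function $u_0$, and let $m$ be the largest order of a pole. With $g=e^f$ and the standard normalization, the flow is
$$\partial_tf+d^*df=\frac{|u_0|^2}{e^{2f}+|u_0|^2}.$$
The right hand side is bounded, so $f$ differs from its mean $\bar f$ by a bounded function. Integration shows that $\partial_t\bar f$ is comparable to $e^{-2\bar f/m}$ if $m\ge2$, and to $\bar fe^{-2\bar f}$ if $m=1$. Hence
$$2f=m\log t+O(1)\quad(m\ge2),\qquad 2f=\log t+\log\log t+O(1)\quad(m=1).$$
A constant $u_0\in\C^*$ has the same limit $u_\infty=0$, but gives $2f=\log t+O(1)$.
\end{Remark}

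\begin{Remark}[\textbf{On the proof}]
We use no {\L}ojasiewicz inequality, and we do not construct a solution with integrable error. The Hessian of the Kempf--Ness functional is needed only up to constant factors. To that precision it is determined by finitely many Taylor coefficients at the bubble points, with weights which depend on time. We find $x(t)$ by solving a sequence of linear and quadratic programs for these coefficients. The choice of shortest weights follows Kempf \cite{Ke} and \cite{HKKP1,IN}. The construction yields a decreasing chain of compact groups, and each group provides a set from which the flow cannot move far away. This last step was suggested by Meshulam's theorem \cite{Me} that iterated projections onto finitely many affine subspaces remain bounded.
\end{Remark}

\begin{Remark}[\textbf{On the assumptions}]
Projectivity is used to represent $u$ by a section of a vector bundle. The dimension of $\Sigma$ enters through the uniform curvature bound along the flow and the finiteness of the bubble set. We make no claim about concentration of curvature over bases of higher dimension, or about convergence of $b(t)$.
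\end{Remark}

\subsection{Consequences of the main theorem}

\begin{TheoremABC}[\textbf{Bubble scales}]\label{ThmB}
For every solution of (\ref{flow}) there is a finite, possibly empty, set of pairs $(q,\varrho)$ with $q\in\Sigma$ and
$$\varrho(t)=e^{-ct}\,t^{a_0}(\log t)^{a_1}\cdots\ell_n(t)^{a_n}=O(t^{-1/2})$$
such that, for large $t$,
$$|d_{A(t)}u(t)|\le C+C\sum_{(q,\varrho)}\frac{\varrho(t)}{\varrho(t)^2+\dist(\cdot\,,q)^2}.$$
Each pair carries a bubble: if $u(t)$ is rescaled by $\varrho(t)$ around $q$, then every sequence $t\to\infty$ has a subsequence along which the rescaled maps converge on $\C\setminus\{0\}$, modulo gauge, to a nonconstant holomorphic sphere in $X$.
\end{TheoremABC}

\begin{proof} See Section \ref{SecProofs}. \end{proof}

In Remark \ref{RmkEx} a pole of order $k$ has the scale $t^{-m/2k}$ if $m\geq2$, and the scale $(t\log t)^{-1/2}$ if $m=1$.

In the semistable case the linear term vanishes, and the next weight is characterized by a minimum principle in which the bubbles are counted with their area.

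\begin{TheoremABC}[\textbf{The logarithmic weight}]\label{ThmC}
Suppose $\Phi(A(t),u(t))\to0$ in $L^2$. Then $\xi_0=0$, and the data in Theorem \ref{ThmA} can be chosen with the following property. Let $H$ be the identity component of the isotropy group of $(A_\infty,u_\infty)$. Then $\xi_1$ has the least norm among all $\xi\in\ii\operatorname{Lie}(H)$ for which there is an $h\in H^c$ such that $(A_r,u_r):=e^{r\xi}hg_0(A_0,u_0)$ satisfies
\begin{equation}\label{rate}
\|A_r-A_\infty\|^2_{L^2}+\int_\Sigma\dist(u_r,u_\infty)^2\le e^{-r+o(r)}\qquad(r\to\infty).
\end{equation}
\end{TheoremABC}

\begin{proof} See Section \ref{SecProofs}. \end{proof}

\section{Preliminaries}

We extend the inner product on $\ii\mathfrak g$ to a complex bilinear form on $\mathfrak g^c$, so that $|\zeta|^2=\la\zeta,\zeta^*\ra$. For sections, $\la\cdot,\cdot\ra$ includes integration over $\Sigma$ unless it is used pointwise, and $\|\cdot\|$ is the $L^2$-norm. For a compact group $K\subset\G$ we write $\kk:=\ii\operatorname{Lie}(K)\subset\p$. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to constant factors, for large $t$.

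\subsection{The space of metrics}

The space $\mathcal M:=\G\backslash\G^c$ consists of the sections of a bundle of symmetric spaces of nonpositive curvature. Its geodesics are the curves $r\mapsto[e^{r\nu}g]$ with $\nu\in\p$, and $\dist$ denotes its $L^2$-distance. The map $\nu\mapsto[e^\nu]$ does not decrease pointwise distances. The curve $[g(t)]$ is a negative gradient flow line of the Kempf--Ness functional $\Psi:\mathcal M\to\mathbb R$, normalized by $\Psi([1])=0$; see \cite{Mu,Tr}.

For $\nu\in\p$ let $\mu_\nu:P(X)\to\mathbb R$ be the pointwise pairing of $\ii\mu$ with $\nu$. Its fibrewise gradient is the infinitesimal action $L\nu$. The function $f(r):=\la\Phi(e^{r\nu}(A,u)),\nu\ra$ satisfies
\begin{equation}\label{convex}
f'(r)=2\|e^{r\ad\nu}\bar\partial_A\nu\|^2+\|L_{e^{r\nu}u}\nu\|^2 ,
\end{equation}
where the first summand is the derivative of the curvature term. Thus $\Psi$ is convex. The flow of $L\nu$ preserves $L\nu$ and $X$ is compact, so
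\begin{equation}\label{compare}
f'(r)\ge c\,f'(0)\qquad(0\le r\le1).
\end{equation}
The trapezoid rule gives, for connections $A,A'$ and for points $u,u'$ of one fibre at distance $D$,
\begin{equation}\label{trapez}
\begin{aligned}
|\la\ii*F_A-\ii*F_{A'},\nu\ra|&\le C(\|\bar\partial_A\nu\|+\|\bar\partial_{A'}\nu\|)\,\|A-A'\|,\\
|\mu_\nu(u)-\mu_\nu(u')|&\le C(|L_u\nu|+|L_{u'}\nu|+D^2)\,D .
\end{aligned}
\end{equation}
The constants $c,C>0$ depend only on a bound for $\|\nu\|_{L^\infty}$.

\begin{Lemma}\label{LemBasic}
\begin{enumerate}
\item The $L^2$- and $L^\infty$-norms of $\Phi$ do not increase along the flow. For two solutions of the differential equation in (\ref{flow}), the supremum of the pointwise distance does not increase. If one of the curves solves the equation only up to an error with integrable $L^2$-norm, then the $L^2$-distance remains bounded.
\item If $|F_A|,|F_{e^\nu A}|\le B$, then $\|\nu\|_{L^\infty}\le C(B+\|\nu\|)$.
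\item If in addition $\|\nu\|$ is bounded and $A$ lies in a $C^\infty$-bounded set, then $\nu$ is bounded in $W^{2,4}$, and so in $C^1$.
\item Let $(A,u)$ be a vortex. Then $\la\Phi(e^\nu(A,u)),\nu\ra\ge c\|\nu\|^2$ for all $\nu\in\p$ orthogonal to the complexified isotropy algebra. Here $c>0$ depends on the vortex and on a bound for $\|\nu\|_{L^\infty}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part 1 follows from the maximum principle and convexity, see \cite[\S4.1]{Tr}. Part 2 follows from the weak inequality $d^*d|\nu|\le|F_A|+|F_{e^\nu A}|$, see \cite[\S5.2.2]{Tr} and \cite[Proposition 2.1]{Si}. For part 3, Uhlenbeck's theorem \cite{Uh} provides $k\in\G$ such that $ke^\nu A$ is bounded in $W^{1,4}$. Then $ke^\nu$ is a bounded solution of a linear Cauchy--Riemann equation with coefficients bounded in $W^{1,4}$. Part 4 follows from (\ref{compare}), because $f(0)=0$ and $f'(0)$ is the quadratic form of an elliptic operator whose kernel is the Hermitian part of the isotropy algebra.
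\end{proof}

Since $\mu$ is bounded, part 1 bounds the curvature along the flow.

\subsection{Quasimaps}

Let $E$ be the tensor product of $P\times_GV$ with the holomorphic line bundle $u_0^*\mathcal O(1)$, on which we fix a Hermitian metric. A \emph{quasimap} is a pair $z=(A,s)$, where $s\not\equiv0$ is an $A$-holomorphic section of $E$ and $[s]\in P(X)$ wherever $s\neq0$. The section $u=[s]$ extends over the finitely many zeros of $s$, and we put $\Phi(z):=\Phi(A,u)$. The initial pair is represented by a quasimap $z_0=(A_0,s_0)$. We freely multiply $s$ by nonzero constants.

When quasimaps converge, bubbles can form at the zeros of the limiting section. Nevertheless $\mu(u)$ converges in $L^2$, by dominated convergence. We prove part 1 of Theorem \ref{ThmA} in the stronger form that $e^{x(t)}g_0z_0$ converges smoothly as a quasimap.

\subsection{Monomials}

For $k\ge1$ let $\Lambda_k$ be the real span of $\ell_k,\ell_{k+1},\dots$, and put $\Lambda:=\Lambda_1$. This space is totally ordered by comparison for large $t$. A \emph{monomial} is a function $e^l$ with $l\in\Lambda$, that is, a finite product of real powers of $\ell_0,\ell_1,\dots$. Examples are
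$$\theta_k:=\dot\ell_k=(\ell_0\ell_1\cdots\ell_{k-1})^{-1}.$$
A monomial is integrable at infinity if and only if it is $\lesssim\theta_k$ for every $k$. A \emph{logarithmic curve} is a finite sum $\sum_{k\ge1}\ell_k\xi_k$ with commuting Hermitian coefficients. Its eigenvalues in a finite dimensional representation belong to $\Lambda$.

\section{Degeneration to a critical point}\label{SecDeg}

\subsection{The unstable case}

\begin{Proposition}\label{PropUnstable}
It suffices to prove Theorem \ref{ThmA} for quasimaps along whose flow $\|\Phi\|\to0$.
\end{Proposition}

\begin{proof}
Suppose $m:=\lim\|\Phi(g(t)z_0)\|>0$ and write $[g(t)]=[e^{t\eta_t}]$.

\step{1}{The limit $\xi_0:=\lim\eta_t$ exists in $L^2$, and $\dist([g(t)],[e^{t\xi_0}])=o(t)$.}

This is a standard argument in nonpositive curvature; compare \cite{KM,HS}. We have $\Psi([g(t)])\le-m^2t$ and $\|\eta_t\|\le m+o(1)$. By convexity, $[e^{t\eta_T}]$ lies in the convex set $\{\Psi\le-m^2t\}$ for all $T\ge t$. For every fixed $t_0$ we have
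$$\Psi\ge\Psi([g(t_0)])-\|\Phi(g(t_0)z_0)\|\dist(\cdot\,,[g(t_0)]),$$
so this set has distance at least $mt-o(t)$ from $[1]$. The midpoint inequality now shows that $\dist([e^{t\eta_T}],[e^{t\eta_t}])=o(t)$, uniformly in $T\ge t$. This proves both claims.

\step{2}{The section $\xi_0$ is smooth, and $e^{t\xi_0}z_0$ converges exponentially fast to a quasimap $z_+$ which is fixed by $\xi_0$ up to scalars.}

By Lemma \ref{LemBasic}, $\eta_T$ is bounded in $L^\infty$. By (\ref{convex}) and the curvature bound, $\int_0^T\|e^{r\ad\eta_T}\bar\partial_{A_0}\eta_T\|^2dr\le C$. Hence $\eta_T$ is bounded in $W^{1,2}$, and weak lower semicontinuity gives
$$\int_0^\infty\|e^{r\ad\xi_0}\bar\partial_{A_0}\xi_0\|^2dr<\infty .$$
We use the following regularity theorem, which rests on \cite{UY}; see \cite[Lemma 4.2]{Mu} and \cite[Proposition 5.2]{Tr}. A Hermitian $W^{1,2}$-section $\xi_0$ with this property is smooth, the limit $A_+:=\lim e^{t\xi_0}A_0$ exists and is smooth, and $\xi_0$ is $A_+$-parallel. In particular $(A_0-A_+)^{0,1}$ has only negative $\xi_0$-weights. The nonzero component $s_+$ of $s_0$ of highest weight is therefore $A_+$-holomorphic, and we take $z_+:=(A_+,s_+)$.

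\step{3}{The solution $g_+(t)$ of (\ref{flow}) for $z_+$ has bounded $L^2$-distance from $g(t)$.}

Write $g(t)=ke^{\nu}e^{t\xi_0}$ with $k\in\G$ and $\nu\in\p$. Step 1 and Lemma \ref{LemBasic} give $\|\nu\|_{L^\infty}=o(t)$, and then (\ref{convex}) gives $\|\nu\|_{W^{1,2}}\le e^{o(t)}$. The curvatures of $g(t)A_0$ and $g(t)A_+$ differ pointwise by at most $e^{-ct+o(t)}(1+|\nabla\nu|)$. The two values of $\mu$ differ by at most $e^{o(t)}\min(1,e^{-ct}/|s_+|)$. So $\Phi(g(t)z_0)-\Phi(g(t)z_+)$ decays exponentially in $L^2$, and Lemma \ref{LemBasic} applies.

\step{4}{Conclusion.}

The section $\xi_0$ reduces $(P,A_+)$ to its centralizer, which is a compact connected group. We have $g_+(t)=g_1(t)e^{t\xi_0}$, where $g_1$ is the flow of $z_+$ for this group and the shifted moment map $\Phi+\xi_0$. By Steps 1 and 3, $\dist([g_1(t)],[1])=o(t)$. Convexity then bounds the shifted Kempf--Ness functional at $g_1(t)$ below by $-o(t)$, so its gradient tends to zero.

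Let $x_+(t)$ and $g_0$ be the data of Theorem \ref{ThmA} for $g_1$. They commute with $\xi_0$, and $x_+=O(\log t)$. Put $x:=t\xi_0+x_+$. By Step 2, $e^{x}g_0z_0$ is exponentially close to $e^{x_+}g_0z_+$, so it converges to a quasimap which is fixed by $\xi_0$ and satisfies $\Phi=-\xi_0$. By Step 3, $g(t)$ has bounded $L^2$-distance from $e^xg_0$. Lemma \ref{LemBasic} turns this into a uniform bound.
\end{proof}

\subsection{The semistable case}

Let $z_\infty=(A_\infty,s_\infty)$ be a smooth quasimap with $\Phi(z_\infty)=0$. Let $\hat H\subset\G$ be the isotropy group of $(A_\infty,u_\infty)$ and let $H$ be its identity component. Since $\Phi$ vanishes, the isotropy algebra in $\G^c$ is $\h^c$.

The group $\hat H$ multiplies $s_\infty$ by a character. We twist its action on $E$, and that of $H^c$, so that $s_\infty$ is fixed. Likewise, when a section $\zeta$ of $\ad P^c$ acts on $E$, we subtract the scalar which belongs to its $L^2$-projection onto $\h^c$. Write quasimaps as vectors $z=(a,s)$ with $a=(A-A_\infty)^{0,1}$, and put
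$$\zeta\cdot z:=(-\bar\partial_A\zeta,\ \zeta s).$$
The group $\hat H$ acts linearly on these vectors. Its elements are parallel, so they span a finite dimensional algebra of bundle endomorphisms. Hence every vector lies in a finite dimensional $\hat H$-module.

Choose disjoint coordinate discs $\{|w|\le2\}$ around the zeros $q$ of $s_\infty$. Multiply the harmonic $\ad P^c$-valued $(0,1)$-forms by a fixed smooth function which is nonnegative, not identically zero, and vanishes on the discs. By unique continuation, the resulting space $\mathcal N$ is a complement to the image of $\bar\partial_{A_\infty}$. Define
$$\mathcal S:=\mathcal N\oplus\{(\zeta+c)s_\infty\,|\,\bar\partial_{A_\infty}\zeta=0,\ c\in\C\}^\perp .$$
This is an $\hat H$-invariant complement to the tangent space of the $\G^c\times\C^*$-orbit of $z_\infty$, both in $L^2\times L^2$ and in $W^{1,2}\times W^{2,2}$. The quasimaps in $z_\infty+\mathcal S$ are smooth.

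The next result is a version, in the presence of bubbles, of an argument of Chen--Sun \cite{CS}; see also \cite[\S5.3]{Tr}.

\begin{Proposition}\label{PropNormal}
Suppose $\|\Phi(g(t)z_0)\|\to0$. Then there are a vortex $z_\infty$ as above, a point $z_*\in z_\infty+\mathcal S$ of the complexified orbit of $z_0$, and $\xi\in\h$, such that $e^{r\xi}z_*\to z_\infty$ as $r\to\infty$.
\end{Proposition}

\begin{proof}
Normalize the sections in $L^2$. By \cite{Uh}, every sequence $t\to\infty$ has a subsequence along which the flow converges modulo gauge, weakly in $W^{1,4}\times W^{2,4}$. Then $\mu(u)$ converges in $L^2$, and so does the curvature. In a Coulomb gauge the convergence is therefore strong in $W^{1,2}\times W^{2,2}$. The limit is a vortex and is smooth in a suitable gauge \cite[\S2.7]{Tr}. Fix one such limit $z_\infty$.

By the inverse function theorem, every point near $z_\infty$ is uniquely of the form $e^{\zeta+c}(z_\infty+\tau)$ with small $\zeta\perp\h^c$, $c\in\C$ and $\tau\in\mathcal S$. Let $F$ be a continuous $\hat H$-invariant complex polynomial on $\mathcal S$ with $F(0)=0$, regarded as a function on this chart. It is constant along paths in a complexified orbit. Indeed, by transversality, a tangent vector to the orbit at $z_\infty+\tau$ which lies in $\mathcal S$ is generated by $\h^c$. The action of $\G\times U(1)$ is proper, so all these $F$ extend invariantly to one invariant neighbourhood $\mathcal U$ of $z_\infty$. By the Hilbert--Mumford criterion, they all vanish at $\tau$ if and only if $e^{r\xi}\tau\to0$ for some $\xi\in\h$.

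Let $\mathcal U'$ be an invariant open neighbourhood of $z_\infty$ with closure in $\mathcal U$. If the flow eventually stays in $\mathcal U'$, then each $F$ is eventually constant along it, hence zero, and we are done.

Otherwise consider the first exit times from $\mathcal U'$ after the times which define $z_\infty$. They yield a vortex $z'\in\partial\mathcal U'$ at which every $F$ vanishes. So a sequence $z_n$ in the complexified orbit of $z'$ converges smoothly to $z_\infty$, and $\|\Phi(z_n)\|\to0$. Up to scalars $z_n=k_ne^{\nu_n}z'$, with $k_n\in\G$ and with $\nu_n$ orthogonal to the isotropy algebra of $z'$. Parts 2 and 4 of Lemma \ref{LemBasic}, the latter applied to $\nu_n/\max(1,\|\nu_n\|)$, show that $\|\nu_n\|\to0$. By part 3, $\nu_n\to0$ in $C^1$. Thus $z'$ is unitarily equivalent to $z_\infty$, which contradicts $z'\in\partial\mathcal U'$.
\end{proof}

\section{Construction of the weights}\label{SecWeights}

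Fix $z_\infty$ and $z_*$ as in Proposition \ref{PropNormal}. Let $W\subset\mathcal S$ be the finite dimensional $H$-module generated by $z_*-z_\infty$. It has no nonzero invariant vector. The section parts of its elements are holomorphic on the discs. Pointwise norms of vectors always refer to their section parts.

\subsection{Models and their norms}

A \emph{model} is a curve $z(t)=e^{x(t)}z'$, where $z'\in H^cz_*$ and $x$ is a logarithmic curve in $\h$. For $z=(a,s)$ put
$$\|(a',s')\|_z^2:=\|a'\|^2+\int_\Sigma\frac{|s'|^2}{\min(1,|s|)^2},\qquad Z:=\Big(a,\frac{s}{\min(1,|s|)}\Big).$$
For two vectors $z,\tilde z$, a bundle endomorphism $T$ and a section $\zeta$ of $\ad P^c$, we have
\begin{equation}\label{close}
\|Z-\tilde Z\|\le2\|z-\tilde z\|_z,\qquad
\big|\,\|Tz+\zeta\cdot z\|_z-\|T\tilde z+\zeta\cdot\tilde z\|_{\tilde z}\big|\le C\|Z-\tilde Z\|,
\end{equation}
where $C$ depends only on the supremum norms of $T$ and $\zeta$.

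\begin{Lemma}\label{LemSlice}
Let $z\in z_\infty+W$ be close to $z_\infty$, let $\tau\in W$, and let $\zeta^\perp$ be the component of $\zeta$ orthogonal to $\h^c$. Then
$\|\zeta^\perp\|_{W^{1,2}}+\|\zeta^\perp\cdot z\|_z\le C\|\zeta\cdot z+\tau\|_z$.
\end{Lemma}

\begin{proof}
Modulo $\mathcal S$, the vector $\zeta\cdot z+\tau$ equals $\zeta^\perp\cdot z$. This differs from $\zeta^\perp\cdot z_\infty$ in $L^2$ by a small multiple of $\|\zeta^\perp\|$. Since $\mathcal S$ is a complement to the orbit, the bound for $\|\zeta^\perp\|_{W^{1,2}}$ follows. Finally $\|\zeta^\perp\cdot z\|_z\le C\|\zeta^\perp\|_{W^{1,2}}$.
\end{proof}

Let $d_q$ be the order of $s_\infty$ at $q$. Trivialize $E$ over the disc at $q$ holomorphically and $H$-equivariantly. The Taylor coefficients $\tau_{q,i}$ of degree $i<d_q$ define an equivariant map
$$\jmath:W\to U:=W\oplus\bigoplus_{q}\bigoplus_{0\le i<d_q}E_q,\qquad\jmath\tau:=(\tau,(\tau_{q,i})).$$

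Let $K\subset H$ be closed and connected, and let $\Pi$ be the identity minus the average over $K$. Consider a model which converges to $z_\infty$ and whose curve $x$ is the sum of a curve commuting with $K$ and a curve in $\kk$. Let $v(t)$ be its $K$-invariant part. The eigenspaces of $x$ decompose $v(t)$ into pointwise orthogonal terms, each of which is a bounded monomial times a fixed section. Also $|v|\ge|s_\infty|$. Therefore, on $|w|\le1$,
\begin{equation}\label{majorant}
|v|\asymp M_q(|w|),\qquad M_q(\varrho):=\max\Big(\varrho^{d_q},\ \max_{i<d_q}|v_{q,i}(t)|\,\varrho^i\Big).
\end{equation}
For a monomial $\e\to0$ define
$$\kappa_{q,i}^2:=\int_{|w|<1}\frac{|w|^{2i}}{M_q(\max(|w|,\sqrt\e))^2}.$$
Let $\kappa$ be the endomorphism of $U$ which is $1$ on $W$ and $\kappa_{q,i}$ on the other summands. The next lemma replaces the nonlinear size of the bubbles by a linear condition.

\begin{Lemma}\label{LemNorm}
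Let $\delta(t)\in\Pi W$ be arbitrary and put $z:=v+\delta=(a,s)$. Parts 1 and 2 hold along any sequence $t\to\infty$.
\begin{enumerate}
\item $\|\delta\|_z^2\lesssim\e$ if and only if $|\kappa\jmath\delta|^2\lesssim\e$. In this case
\begin{equation}\label{decay}
\sup_{|w|\le\varrho}|\delta|\lesssim\frac{\sqrt\e}{\varrho}\,M_q(\varrho)\qquad(\sqrt\e\le\varrho\le1).
\end{equation}
\item Assume this, and let $\tau(t)\in W$ satisfy $|\tau|\lesssim|s|$. Then $\|\tau\|_z^2$ is $O(\e)$, respectively $o(\e)$, if and only if $|\kappa\jmath\tau|^2$ is.
\item With $l:=\log\e$ we have $\log\kappa_{q,i}=P_0(l)+\frac12\log(1+P_1(l))+O(1)$. Here $P_0,P_1:\Lambda\to\Lambda$ are piecewise linear in the sense of Appendix \ref{App}, $P_0$ is nonincreasing and $P_1\ge0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $M^\e:=M_q(\max(|w|,\sqrt\e))$. The powers of $w$ are orthogonal for a radial weight, and $M^\e\ge|w|^{d_q}$. So
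$$|\kappa\jmath\tau|^2\asymp\|\tau\|^2+\sum_q\int_{|w|<1}|\tau|^2(M^\e)^{-2}.$$
We claim that either condition in part 1 implies $|s|\lesssim M^\e$. If $|\kappa\jmath\delta|^2\lesssim\e$, then the mean value inequality and $M_q(2\varrho)\lesssim M_q(\varrho)$ give (\ref{decay}), and the claim follows. If $\|\delta\|_z^2\lesssim\e$, then the set $\{|\delta|>|v|\}$ has area $O(\e)$. For $\varrho\ge C\sqrt\e$ we get $|\delta|\lesssim M_q(\varrho)$ on half of the disc of radius $\varrho$. Up to $O(\varrho^{d_q})$, $\delta$ is a polynomial of degree less than $d_q$. The supremum of such a polynomial on a disc is controlled by its supremum on any subset of half the area. This proves the claim.

Thus $M_q(|w|)\lesssim|s|\lesssim M^\e$, and the weights $|s|^{-2}$ and $(M^\e)^{-2}$ are comparable on $|w|\ge c\sqrt\e$ for each fixed $c>0$. If $|\tau|\lesssim|s|$, the remaining disc contributes $O(c^2\e)$ to either integral. Parts 1 and 2 follow.

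For part 3, replace the nonzero $|v_{q,i}|$ by comparable monomials. The function $\varphi(r):=(i+1)r-\log M_q(e^r)$ is concave and piecewise linear, with integer slopes and with corners in $\Lambda$. We have $\kappa_{q,i}^2\asymp e^{2\varphi(l/2)}+\int_{l/2}^0e^{2\varphi}$. Take for $P_0(l)$ the maximum of $\varphi$ on $[\min(l/2,0),0]$, and for $P_1(l)$ the length of the subinterval on which $\varphi$ has slope zero.
\end{proof}

By part 3 we may replace each $\kappa_{q,i}$ by a comparable monomial, and we do so. The same computation shows that $\|\Pi z(t)\|_z^2$ is zero or comparable to a monomial for every model as above. Indeed, near $q$ both $|\Pi z|$ and $|s|$ are comparable to maxima of terms $e^{l}|w|^i$ with $l\in\Lambda$.

\subsection{Towers}

For subgroups $H_i\subset H$ let $\Pi_i$ be the identity minus the average over $H_i$. For $\xi\in\h$ let $\Pi^\xi_\alpha$ be the projection onto the eigenspace of $\xi$ with eigenvalue $\alpha$.

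\begin{Definition}
A \textbf{tower of height $j$} consists of a model $z(t)=e^{x(t)}z'$ with $\|\Pi_0z\|_z^2\lesssim1/t$, closed connected groups $H=H_0\supset\dots\supset H_j$, monomials $1/t\gtrsim\e_0\gg\dots\gg\e_{j-1}$, and a decomposition
$$x=x_0+\dots+x_{j-1}+y$$
into logarithmic curves. Here $y$ lies in $\h_j$, and $x_i$ lies in $\h_i$, commutes with $\h_{i+1}$ and is orthogonal to $\h_{i+1}$. For each $i<j$ we require the following.
\begin{itemize}
\item[\textbf{(T1)}] $\|\Pi_iz\|_z^2+\|\dot x_i\|\lesssim\e_i$ and $\|\Pi_{i+1}z\|_z^2+\|\dot x-\dot x_0-\dots-\dot x_i\|=o(\e_i)$.

Put $\lambda_i:=\lim\dot x_i/\e_i$, and let $\n_i\subset\h_i^c$ be the sum of the negative eigenspaces of $\ad\lambda_i$.
\item[\textbf{(T2)}] Let $\xi\in\h_i\setminus\h_{i+1}$. Suppose that along some sequence $t\to\infty$ there are, for each $\alpha>0$, sections $\zeta\to0$ in $C^0$ with $\|\Pi^\xi_\alpha z+\zeta\cdot z\|_z^2=o(\e_i)$. Then $\|\Pi_\alpha^\xi z\|_z^2=o(\e_i)$ for all $\alpha>0$, and $\la\lambda_i,\xi\ra>0$.
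\item[\textbf{(T3)}] Suppose that along some sequence $t\to\infty$ we have $\zeta\to\zeta_\infty$ in $C^0$ and $\|\zeta\cdot z\|_z^2=o(\e_i)$. Then $\zeta_\infty\in\h_{i+1}^c\oplus\n_0\oplus\dots\oplus\n_i$.
\end{itemize}
The \textbf{defect} of the tower is the function $\|\Pi_jz\|_z^2+\|\dot y\|$.
\end{Definition}

One should think of $\e_i$ as the strength of the force which acts on the flow in the directions $\h_i/\h_{i+1}$. Condition \textbf{(T2)} says that this force is restoring.

\begin{Proposition}\label{PropTower}
There is a tower of some height $J$ whose defect is bounded by an integrable monomial $\e_J$.
\end{Proposition}

\begin{proof}
With $\xi$ from Proposition \ref{PropNormal} and $C$ large, $e^{C\ell_1\xi}z_*$ is a tower of height $0$. Given a tower of height $j$, we either find one with integrable defect, or construct one of height $j+1$ with $\dim H_{j+1}<\dim H_j$. This suffices.

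Put $K:=H_j$ and $\Pi:=\Pi_j$. We keep $x_0,\dots,x_{j-1}$ and vary $(z',y)$. For $j\geq1$, call $(z',y)$ a \emph{competitor} if $\|\dot y\|=o(\e_{j-1})$ and its curve $Z(t)$ differs from the given one by $o(\sqrt{\e_{j-1}})$. For $j=0$, every tower of height $0$ is a competitor. By (\ref{close}), each competitor is a tower of height $j$. If we move $z'$ by $K^c$ and change $y$, then $v(t)$ does not change. By (\ref{close}), the result is again a competitor, provided that its defect is $\lesssim$ the defect of some competitor. We assume from now on that no competitor has integrable defect.

After conjugation in $K$, the curve $y$ lies in a fixed maximal abelian subspace $\mathfrak t\subset\kk$. Decompose each summand of $U$ into the joint eigenspaces of $\Pi$, $\mathfrak t$ and $x_0,\dots,x_{j-1}$. The \emph{type} of $z'$ is the set of those pieces in which $\jmath(z'-z_\infty)$ has a nonzero component. There are finitely many types, and the type determines $\kappa$ as a function of $l=\log\e$. By Lemma \ref{LemNorm}, the condition $\|\Pi z\|_z^2\lesssim\e$ is a finite system of inequalities in $\Lambda$,
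\begin{equation}\label{LP}
\chi(y)+c_\chi(l)\le0,\qquad c_\chi(l)=c_\chi^0+\log\kappa_\chi(l)-l/2,
\end{equation}
which depends only on the type. There is one inequality for each piece in the image of $\Pi$ which belongs to the type. Here $\chi$ is its $\mathfrak t$-weight, $c^0_\chi\in\Lambda$, and $\kappa_\chi$ is $1$ or some $\kappa_{q,i}$. Each $c_\chi$ is strictly decreasing, and $c_\chi(l)-c_\chi(l')=O(|l-l'|)$.

\step{1}{Call a monomial attained if some competitor has defect $\lesssim$ it. There is a least attained monomial $\e$.}

The monomial $\theta_1$ is attained. Suppose that $(z',y)$ attains $\theta_k$ with $k\ge3$. Then $y=O(\ell_k)$, so $(z',0)$ has defect $\lesssim\theta_k\ell_{k-1}^C\lesssim\theta_{k-2}$. If this happened for all $k$, then one type would occur infinitely often, and there would be a competitor $(z',0)$ with integrable defect. So there is a least $k\ge2$ for which $\theta_k$ is not attained.

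If no monomial below $\theta_{k-1}$ is attained, we are done. Otherwise fix a type which attains one. The relevant curves $y$ lie in $\mathfrak t\otimes\Lambda_k$, and the relevant $l$ lie in the coset $\log\theta_k+\Lambda_k$, which contains $\log\theta_{k-1}$. On this coset each $c_\chi$ is constant modulo $\Lambda_k$. The inequalities with $c_\chi\notin\Lambda_k$ therefore hold automatically. By Fourier--Motzkin elimination, the others are solvable if and only if finitely many inequalities $\sum n_\chi c_\chi(l)\le0$ hold, where the $n_\chi\ge0$ are not all zero. By Lemma \ref{LemNorm} and Lemma \ref{LemZero}, each of these has the form $l\ge l_*$ with $l_*\in\Lambda$. At least one of them fails at $\log\theta_k$. So there is a least solvable $l$ for this type. Take the minimum over the types.

\medskip
From now on consider only competitors with defect $\lesssim\e$. For each of them put
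$$\hat z(t):=\kappa\jmath(z(t)-z_\infty)=e^{D(t)}\hat z_0,\qquad \sigma:=\lim\frac{\Pi\hat z(t)}{\sqrt\e},\qquad\lambda:=\lim\frac{\dot y}{\e},$$
where $D:=x+\log\kappa$. The limits exist because all the entries are sums of monomials. We have $D\sigma=\frac12(\log\e)\sigma$. Also $(\sigma,\lambda)\ne(0,0)$, since otherwise the defect would be $o(\e)$ and a smaller monomial would be attained. Let $U_\sigma$ be the $K$-module generated by $\sigma$. It is $D$-invariant, because $[D,\zeta]=[y,\zeta]$ for $\zeta\in\kk^c$.

Call a competitor \emph{optimal} if it minimizes first $\|\lambda\|$, then $\la\lambda,y\ra\in\Lambda$, and then $\dim U_\sigma$. If $\e$ is one of the $\theta_k$, optimal competitors exist by Lemma \ref{LemQP}, applied to (\ref{LP}) for each type. Otherwise $\lambda=0$ always, and existence is clear.

\step{2}{Let $\mathcal T\subset U$ be the set of limits of $\zeta\hat z(t)/\sqrt\e$ along sequences $t\to\infty$ and $\zeta\to0$ in $\h^c$. For an optimal competitor, $\mathcal T\cap U_\sigma=0$.}

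The growth rates of $\Ad(e^{x})\zeta$ and of $e^D\zeta\hat z_0$ define two flags in $\h^c$. Choose a basis $\zeta_\beta$ adapted to both, and let the monomials $m_\beta$ and $n_\beta$ be the two rates of $\zeta_\beta$; we allow $n_\beta=0$. Put $\zeta_\beta(t):=\Ad(e^{x(t)})\zeta_\beta$, so that $\zeta_\beta(t)\hat z(t)=e^D\zeta_\beta\hat z_0$. Then
\begin{equation}\label{basis}
\zeta_\beta(t)/m_\beta\to\bar\zeta_\beta,\qquad\zeta_\beta(t)\hat z(t)/n_\beta\to\tau_\beta\quad(n_\beta\ne0).
\end{equation}
The $\bar\zeta_\beta$ form a basis of eigenvectors of $\ad x$. The $\tau_\beta$ are linearly independent eigenvectors of $D$, with eigenvalues $\log n_\beta$. It follows that $\mathcal T$ is the span of those $\tau_\beta$ for which $m_\beta\sqrt\e=o(n_\beta)$. So $\mathcal T$ is a $D$-invariant subspace. It is $K$-invariant as well, since $K$ moves $\hat z(t)$ only by $O(\sqrt\e)$.

Let $\sigma'$ be the orthogonal projection of $\sigma$ onto $\mathcal T\cap U_\sigma$. It satisfies $D\sigma'=\frac12(\log\e)\sigma'$. Hence $\sigma'=\sum c_\beta\tau_\beta$, where only indices with $n_\beta=\sqrt\e$ and $m_\beta\to0$ occur. Replace $z'$ by $\exp(-\sum c_\beta\zeta_\beta)z'$. This replaces $z(t)$ by $e^{-\zeta(t)}z(t)$, where
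$$\zeta(t):=\sum c_\beta\zeta_\beta(t)\to0,\qquad\zeta(t)\hat z(t)/\sqrt\e\to\sigma' .$$
By Lemma \ref{LemNorm} and (\ref{close}), $Z$ changes by $O(\sqrt\e)$. So we obtain a competitor with the same $y$ and with defect $\lesssim\e$. It has the same $\kappa$, because $M_q(|w|)\asymp|s|$ on $|w|\ge\sqrt\e$ and $|s|$ changes by a bounded factor. Its leading term is therefore $\sigma-\sigma'$, which lies in the orthogonal complement of $\mathcal T\cap U_\sigma$ in $U_\sigma$. Minimality of $\dim U_\sigma$ proves the claim.

\step{3}{There is an optimal competitor which satisfies}
\begin{equation}\label{moment}
\la\xi\sigma,\sigma\ra+\la\lambda,\xi\ra=0\qquad\textit{for all }\xi\in\kk.
\end{equation}

Let $L\subset K$ be the centralizer of $y$, so that $\lambda$ is central in $\mathfrak l$. Choose an optimal competitor for which the space of central $\eta\in\mathfrak l$ with $\eta\sigma=0$ has the largest dimension. Let $\xi\in\mathfrak l$ be such that $\sigma$ has no positive $\xi$-weight. For large $N$, the factor $e^{\ell_N\xi}$ grows more slowly than any entry of $\Pi\hat z/\sqrt\e-\sigma$ decays, and $\theta_N=o(\e)$. So $(z',y+\ell_N\xi)$ is a competitor with defect $\lesssim\e$, with the same $\lambda$, and with leading term $\Pi_0^\xi\sigma\in U_\sigma$. Optimality gives $\la\lambda,\xi\ra\ge0$. In case of equality the new competitor is optimal, and $\xi$ is central in its centralizer. By our choice this forces $\xi\sigma=0$.

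We conclude as in King's theorem \cite{Ki}. On $L\backslash L^c$ consider the convex function
$$[e^\xi]\mapsto\tfrac12|e^\xi\sigma|^2+\la\lambda,\xi\ra .$$
Put $\mathfrak l_\sigma:=\{\eta\in\mathfrak l\,|\,\eta\sigma=0\}$. By the last paragraph, $\lambda\perp\mathfrak l_\sigma$, so the function is invariant under $\exp\mathfrak l_\sigma$. It also tends to infinity along every ray from $[1]$ orthogonal to $\mathfrak l_\sigma$. Every point can be moved onto such a ray by $\exp\mathfrak l_\sigma$. Hence there is a minimum $[h]$. Replacing $z'$ by $hz'$ preserves optimality, replaces $\sigma$ by $h\sigma$, and gives (\ref{moment}) on $\mathfrak l$. For $\xi\perp\mathfrak l$ both terms of (\ref{moment}) vanish, since $\sigma$ lies in one eigenspace of $D$.

\step{4}{This competitor is a tower of height $j+1$.}

Let $H_{j+1}$ be the identity component of the stabilizer of $\sigma$ in $K$, and put $\e_j:=\e$. By (\ref{moment}), $\sigma\ne0$. As $\Pi\sigma=\sigma$, the dimension drops. The coefficients of $y$ normalize $\h_{j+1}^c$. So the component $x_j$ of $y$ orthogonal to $\h_{j+1}$ commutes with $\h_{j+1}$, and both $x_j$ and $y-x_j$ are logarithmic curves. By (\ref{moment}), $\lambda\perp\h_{j+1}$. Therefore $\lambda_j=\lambda$ and $\dot y-\dot x_j=o(\e)$. Together with $\Pi_{j+1}\sigma=0$ and Lemma \ref{LemNorm}, this gives \textbf{(T1)}.

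In \textbf{(T2)} and \textbf{(T3)} we may assume $\zeta\in\h^c$ by Lemma \ref{LemSlice}, and we may pass from $z$ to $\hat z$ by Lemma \ref{LemNorm}. The hypothesis of \textbf{(T2)} then says that $\Pi^\xi_\alpha\sigma\in\mathcal T\cap U_\sigma=0$ for all $\alpha>0$. This is the first assertion. The second follows from
$$\la\lambda,\xi\ra=-\la\xi\sigma,\sigma\ra=\sum_{\alpha<0}|\alpha|\,|\Pi_\alpha^\xi\sigma|^2,\qquad\xi\sigma\neq0 .$$

By (\ref{basis}), the limit in \textbf{(T3)} is a combination of those $\bar\zeta_\beta$ with $n_\beta/m_\beta=o(\sqrt\e)$. Each of them is itself such a limit, so we may assume that $\zeta_\infty$ is an eigenvector of $\ad x$. It lies in $\kk^c\oplus\n_0\oplus\dots\oplus\n_{j-1}$, by \textbf{(T3)} for $j-1$ if $j\geq1$. These summands are $\ad x$-invariant and have no eigenvalue in common: on $\n_i$ the eigenvalues have derivatives of size $\asymp\e_i$, and on $\kk^c$ of size $O(\e)$. So we may assume $\zeta_\infty\in\kk^c$. Then $\zeta_\infty\sigma=\lim(\zeta_\infty-\zeta)\hat z/\sqrt\e$ lies in $\mathcal T\cap U_\sigma$ and vanishes. Write $[\lambda,\zeta_\infty]=\gamma\zeta_\infty$. By (\ref{moment}),
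$$|\zeta_\infty^*\sigma|^2=\la[\zeta_\infty,\zeta_\infty^*]\sigma,\sigma\ra=-\gamma\|\zeta_\infty\|^2 .$$
So either $\gamma<0$ and $\zeta_\infty\in\n_j$, or $\zeta_\infty^*\sigma=0$ and $\zeta_\infty\in\h_{j+1}^c$.
\end{proof}

\section{Trapping the flow}\label{SecTrap}

Fix a tower as in Proposition \ref{PropTower}. Put $x_J:=y$, $x_{-1}:=0$ and $H_{J+1}:=\{1\}$. We study solutions of the flow of the form $b(t)z(t)$. They are given by
\begin{equation}\label{beq}
\dot b\,b^{-1}=-\Phi(bz(t))-b\dot xb^{-1}.
\end{equation}
There is a constant $B$ which bounds the curvature along every solution with $b(T)=1$ and $T$ large. Call $(t,b)$ \emph{$\bar R$-admissible} if the curvature of $bz(t)$ is bounded by $B$ and $\dist([b],[1])\le\bar R$. By Lemma \ref{LemBasic}, these classes $[b]$ form a $C^1$-bounded set.

\subsection{Distance functions}

For $0\le j\le J$ let $\mathfrak q_j\subset\p$ be the space of $H_j$-invariant sections orthogonal to $\h_j$, and let $\mathfrak q_{-1}:=0$. For $-1\le j\le J$ define
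$$N_j(b):=\dist\big([b],[\exp(\mathfrak q_j\oplus\h_{j+1})]\big).$$

\begin{Lemma}\label{LemDist}
Let $(t,b)$ be $\bar R$-admissible with $N:=N_j(b)\ge1$. Then
$$[b]=[e^{N\nu}ph],\qquad p=e^\phi,\quad\phi\in\mathfrak q_j,\quad h\in\exp\h_{j+1},\quad\nu\in\p,\quad\|\nu\|=1,$$
where $\nu\perp\mathfrak q_j\oplus\h_{j+1}$, and $\phi,h,\nu$ are bounded in $C^1$ in terms of $\bar R$. Along a solution of (\ref{beq}), the upper right derivative of $N_j$ satisfies
\begin{equation}\label{dini}
\partial_t^+N_j\le-f(N)-\la\dot x_j,\nu\ra,\qquad f(r):=\la\Phi(e^{r\nu}phz(t)),\nu\ra .
\end{equation}
\end{Lemma}

\begin{proof}
For $j=-1$ a nearest point exists since $\h$ is finite dimensional. Let $j\ge0$ and let $\mathfrak z$ be the center of $\h_j$. In each fibre the $H_j$-invariant elements $[e^\phi]$ form a totally geodesic submanifold. On it the pointwise pairing $\la\eta,\phi\ra$ is an affine function for every $\eta\in\mathfrak z$. For fixed $h$ and $\eta$, minimize fibrewise the sum of this function and half the squared distance to $[bh^{-1}]$. By strong convexity the minimizer is unique and depends smoothly on the data. The integral of the minimal values is a concave function of $\eta$ which tends to $-\infty$. At its maximum the minimizer is orthogonal to $\mathfrak z$, so it is the nearest point of $\exp\mathfrak q_j$. Now minimize over $h$, which can be confined to a compact set.

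The first variation gives $\nu\perp\mathfrak q_j\oplus\h_{j+1}$, and shows that $\eta$ is the $H_j$-invariant part of $N\nu$. So $\|\eta\|\le\bar R$, and the $C^1$-bounds follow.

Keeping the nearest point fixed, (\ref{beq}) yields $\partial^+_tN_j\le-f(N)-\operatorname{Re}\la\Ad(ph)\dot x,\nu\ra$. For $i<j$ the section $\Ad(ph)\dot x_i$ lies in the complexification of $\mathfrak q_j$. For $i>j$ it lies in $\h_{j+1}^c$. For $i=j$ it equals $\dot x_j$.
\end{proof}

\subsection{The main estimate}

Fix $0\le j\le J$ and put $K:=H_j$ and $\e:=\e_j$. In the situation of Lemma \ref{LemDist}, split $\tilde z:=hz(t)$ into its $K$-invariant part $v$ and a remainder $\delta$. For fixed $\bar R$ we have $\tilde z\to z_\infty$, and \textbf{(T1)} gives $\|\tilde Z-Z\|^2=o(\e)$. By (\ref{close}), we may use $\tilde z$ in place of $z$ in \textbf{(T2)} and \textbf{(T3)} for $i\le j$. Also $\|\delta\|^2_{\tilde z}\lesssim\e$, so (\ref{decay}) holds. Put
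$$v':=pv,\qquad\delta':=p\tilde z-pv,\qquad\psi:=\nu\cdot v',\qquad\zeta:=p^{-1}\nu p .$$
Then $\nu\cdot p\tilde z=\psi+\nu\delta'$. The linear action of $p$ takes $\delta$ to $\delta'$ and $\zeta\cdot v$ to $\psi$. The $K$-invariant part $\eta$ of $\nu$ lies in $\kk$. Hence $\psi$, like $\delta'$, has no $K$-invariant component, and both are pointwise orthogonal to $v'$.

Let $Y$ be the component of the $K$-fixed locus in $P(X)$ which contains $u_\infty(\Sigma)$. It is preserved by $p$, and its points are represented by $K$-invariant vectors of $E$. On $Y$ we have $\mu_\nu=\mu_\eta$, and this function is a constant $c_\nu$. Let $A'$ be the connection of $v'$. Its curvature is $K$-invariant, and $\eta$ is parallel for $A'$ and for $A_\infty$. So $\la\ii*F_{A'},\nu\ra=\la\ii*F_{A_\infty},\eta\ra$. Write $(A_r,u_r)$ for the pair defined by $e^{r\nu}p\tilde z$. Since $\Phi(z_\infty)=0$, we obtain
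\begin{equation}\label{split}
f(r)=\la\ii*F_{A_r}-\ii*F_{A'},\nu\ra+\int_\Sigma\big(\mu_\nu(u_r)-c_\nu\big).
\end{equation}

\begin{Lemma}\label{LemRough}
For large $t$,
$$f(0)\ge-C\big(\sqrt\e\,\|\psi\|_{\tilde z}+\e\big),\qquad f(1)\ge c\|\psi\|_{\tilde z}^2-C\e,$$
where $c,C>0$ depend only on bounds for $\|\phi\|_{L^\infty}$ and $\|\nu\|_{L^\infty}$.
\end{Lemma}

\begin{proof}
Remove the discs $|w|<R_0\sqrt\e$ from $\Sigma$, where $R_0$ is a large constant. On the remaining connected set, $|\delta|/|v|$ is small by (\ref{decay}). The distance from a point to the $K$-fixed locus is comparable to the norm of the infinitesimal action at that point. At $[v+\delta]$ this norm is $O(|\delta|/|v|)$. By connectedness the nearest component is $Y$ everywhere on the set. So at each of its points there is a $K$-invariant vector $v_0$ with
\begin{equation}\label{vzero}
[v_0]\in Y,\qquad|v_0|=|v'|,\qquad|v_0-v'|\lesssim|\delta| .
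\end{equation}
By (\ref{trapez}), the integrand in (\ref{split}) at $r=0$ is bounded there by $C(|\psi|+|\delta|)|\delta|/|v|^2$. The discs contribute $O(\e)$, and (\ref{trapez}) also controls the curvature term. This proves the first inequality.

The metric on $X$ is comparable to the Fubini--Study metric. Since $\psi\perp v'$ and $|\psi|\lesssim|v'|$, the length of $L\nu$ at $[v'+\delta']$ is at least $(c|\psi|-C|\delta|)/|v+\delta|$. Thus (\ref{convex}) gives $f'(0)\ge c\|\psi\|_{\tilde z}^2-C\e$. The second inequality now follows from (\ref{compare}).
\end{proof}

The essential point in the next proposition is that $R$ does not depend on $\bar R$.

\begin{Proposition}\label{PropTrap}
Let $0\le j<J$ and $\rho>0$. There is an $R\ge1$ with the following property. For every $\bar R$ there is a $T$ such that
$$f(N_j)+\la\dot x_j,\nu\ra\ge0$$
for all $\bar R$-admissible $(t,b)$ with $t\ge T$, $\dist([b],[\exp\h_j])\le\rho$ and $N_j(b)\ge R$.
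\end{Proposition}

\begin{proof}
Suppose not. Then for every $R$ there are an $\bar R$ and a sequence of counterexamples with $t\to\infty$.

\step{1}{For fixed $R$, a subsequence of the $\nu$ converges uniformly to an element $\xi_R\in\kk$. Along it, $\limsup\|\phi\|_{L^\infty}$ is bounded by a constant independent of $R$.}

By Lemma \ref{LemDist} we may assume that $N,\phi,h,\nu$ converge in $C^0$. We have $f(1)\le f(N)\lesssim\e$. So Lemma \ref{LemRough} gives $\|\psi\|^2_{\tilde z}\lesssim\e$, and hence $\|\zeta\cdot\tilde z\|_{\tilde z}^2\lesssim\e$. By \textbf{(T3)} for $j-1$, or by Lemma \ref{LemSlice} if $j=0$, the limit of $\zeta$ is a sum $\zeta_1+\zeta_2$ with $\zeta_1\in\kk^c$ and $\zeta_2\in\n:=\n_0\oplus\dots\oplus\n_{j-1}$.

For the limit of $p$, put $\zeta^\dagger:=p^{-2}\zeta^*p^2$. The limit of $\zeta$ is fixed by $\dagger$, and $\dagger$ preserves $\kk^c$ because $p$ commutes with $K$. Thus $\zeta_2^\dagger\in\kk^c\oplus\n$. The bilinear form vanishes between $\n$ and $\kk^c\oplus\n$, as one sees from the eigenvalues of the $\ad\lambda_i$. Therefore $\|p\zeta_2p^{-1}\|^2=\la\zeta_2,\zeta_2^\dagger\ra=0$. So $\nu$ converges to $\xi_R:=\zeta_1$, which is Hermitian.

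It follows that the pointwise distance from $[b]$ to $[e^\phi e^{N\xi_R}h]=[e^{\phi+\beta'}]$ tends to zero, where $\beta'\in\kk$. By hypothesis, $[b]$ has $L^2$-distance at most $\rho$ from some $[e^\beta]$ with $\beta\in\kk$. As $e^\beta z(t)\to z_\infty$, Lemma \ref{LemBasic} bounds the pointwise distance in terms of $\rho$ and $B$. Hence $|\phi+\beta'-\beta|\le C(\rho)$ for large $t$. Since $\phi\perp\kk$, this bounds first $\beta'-\beta$ and then $\phi$.

\medskip
Now let $R\to\infty$ and choose a diagonal sequence. Along it $t\to\infty$, $N\to\infty$, $\|\tilde Z-Z\|^2=o(\e)$, $\tilde z\to z_\infty$, and $\phi$ is uniformly bounded. Moreover $\nu$ converges uniformly to a unit vector $\xi\in\kk$ orthogonal to $\h_{j+1}$. All limits below are taken along this sequence. Since $f$ is nondecreasing,
\begin{equation}\label{upper}
\limsup f(r)/\e\le-\la\lambda_j,\xi\ra\qquad\text{for every }r .
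\end{equation}
By Lemma \ref{LemRough}, $\|\psi\|_{\tilde z}^2\lesssim\e$ and $f(0)\ge-C\e$. So there is a $C_1$, independent of $r$, with
\begin{equation}\label{energy}
\limsup\frac1\e\int_0^rf'\le C_1 .
\end{equation}
We use the subscripts $+,0,-$ for the components of positive, zero and negative $\xi$-weight.

\step{2}{There are radii $R'\to\infty$ such that the union $I$ of the discs $|w|\le R'\sqrt\e$ has the following properties. The sections $\psi$ and $\delta'_+$ contribute $o(\e)$ to $\|\cdot\|_{\tilde z}^2$ on $I$. Moreover there are numbers $\gamma(r)\to0$ with}
\begin{equation}\label{inner}
\liminf\frac1\e\int_I\big(\mu_\nu(u_r)-c_\nu\big)\ge-\gamma(r)\qquad(r=1,2,\dots).
\end{equation}

Fix $q$. By (\ref{majorant}) and (\ref{decay}), after passing to a subsequence, the maps $v(\sqrt\e w)/M_q(\sqrt\e)$ and $\delta(\sqrt\e w)/M_q(\sqrt\e)$ converge locally uniformly to polynomials $S^v,S^\delta:\C\to E_q$. The polynomial $S^v$ has no zero in $\C\setminus\{0\}$, and $|S^\delta|\lesssim|S^v|/|w|$ for $|w|\geq1$. Put $S:=S^v+S^\delta$. By Fatou's lemma, $|S^\delta|^2/|S|^2$ is integrable on $\C$.

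We claim that $S_+=0$. Otherwise let $\alpha>0$ be the largest weight in $S$. At each point, the integral of $|L\nu|^2$ along the trajectory up to time $r$ is bounded below by a constant times the increase of the Fubini--Study Hamiltonian $\la\nu s,s\ra/|s|^2$. In the limit, this Hamiltonian is initially at most $\alpha/2$ for all large $|w|$, since $p$ is bounded and commutes with $\xi$. For almost every $w$ it tends to $\alpha$ as $r\to\infty$. The complement of a disc in $\C$ has infinite area, so this contradicts (\ref{energy}).

The curve $[S_0]$ extends to a connected curve of $\xi$-fixed points in the fibre over $q$. Its value at $w=\infty$ lies in $Y$, by (\ref{vzero}). So this curve, and its translates by limits of $p$, lie in a component of the critical set of $\mu_\xi$ on which $\mu_\xi=\lim c_\nu$. Hence the rescaled integrand in (\ref{inner}) has lower limit at least
$$-C\,|e^{r\xi}S_-|^2/|e^{r\xi}S|^2 .$$
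By dominated convergence, the integral of this function over $\C$ tends to zero as $r\to\infty$. Finally $|\psi|=o(|v|)$ uniformly, because $\xi v'=0$. All assertions of Step 2 therefore hold for each fixed $R'$, with $\gamma(r)$ independent of $R'$. They remain true if $R'\to\infty$ slowly enough.

\step{3}{We have $\la\lambda_j,\xi\ra>0$, and $\|\delta'_+\|_{\tilde z}^2+\|\psi_+\|_{\tilde z}^2+\|\psi_0\|_{\tilde z}^2=o(\e)$.}

Outside $I$ we have $|\delta|=o(|v|)$ uniformly. For bounded $r$ it follows there that
\begin{equation}\label{expand}
e^{r\nu}(v'+\delta')=v'+o(|v|),\qquad e^{r\nu}\nu(v'+\delta')=e^{r\xi}(\psi+\xi\delta')+o(|\psi|+|\delta|).
\end{equation}
The two leading terms are orthogonal. The second expansion also holds, on all of $\Sigma$, for the connection part. So (\ref{convex}) gives
$$f'(r)\ge c\,\|e^{r\xi}(\psi+\xi\delta')\|_{\rm out}^2-o(\e),$$
where $\|\cdot\|_{\rm out}$ is the norm $\|\cdot\|_{\tilde z}$ without the integral of the section part over $I$. The constant $c$ is independent of $r$. Since $r$ is arbitrary in (\ref{energy}), the components of $\psi+\xi\delta'$ of nonnegative weight are $o(\sqrt\e)$ in $\|\cdot\|_{\rm out}$. By Step 2 they are $o(\sqrt\e)$ in $\|\cdot\|_{\tilde z}$.

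Let $\alpha>0$, and let $\zeta_\alpha$ be the component of $\zeta$ of weight $\alpha$. It tends to zero uniformly. Applying $p^{-1}$, we find that $\zeta_\alpha\cdot v+\alpha\Pi_\alpha^\xi\delta$ has norm $o(\sqrt\e)$. Hence
$$\|\alpha\Pi_\alpha^\xi\tilde z+\zeta_\alpha\cdot\tilde z\|_{\tilde z}^2=o(\e).$$
Now \textbf{(T2)} gives $\la\lambda_j,\xi\ra>0$ and the bound for $\delta'_+$. The bounds for $\psi_+$ and $\psi_0$ follow.

\step{4}{The contradiction.}

Fix $r$. Outside $I$, compare $u_r$ with $e^{r\nu}[v_0]$, where $v_0$ is taken from (\ref{vzero}). By monotonicity, $\mu_\nu(e^{r\nu}[v_0])\ge c_\nu$. Up to errors $o(|\psi|+|\delta|)/|v|$, the distance between the two points and the lengths of $L\nu$ at them are bounded respectively by
$$C\,\frac{|e^{r\xi}\delta'|+|\delta|}{|v|}\qquad\text{and}\qquad C\,\frac{|e^{r\xi}\psi|+|\xi e^{r\xi}\delta'|}{|v|},$$
with $C$ independent of $r$. This follows from (\ref{expand}) and from $\nu v_0=\psi+(\nu-\xi)(v_0-v')$. By Step 3, the $L^2$-norms of these two functions are at most $C\sqrt\e$ and $(Ce^{-cr}+o(1))\sqrt\e$. The cubic term in (\ref{trapez}) contributes $o(\e)$. Therefore
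$$\int_{\Sigma\setminus I}\big(\mu_\nu(u_r)-c_\nu\big)\ge-(Ce^{-cr}+o(1))\,\e .$$
In the same way, comparing $A_r$ with $e^{r\nu}A'$ gives this lower bound for the curvature term in (\ref{split}). Together with (\ref{inner}) we get
$$\liminf f(r)/\e\ge-Ce^{-cr}-\gamma(r).$$
For large $r$ this contradicts (\ref{upper}), because $\la\lambda_j,\xi\ra>0$.
\end{proof}

\subsection{Proofs of the main results}\label{SecProofs}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Proposition \ref{PropUnstable} we may assume $\|\Phi\|\to0$. Take the tower of Proposition \ref{PropTower} and choose $g_0$ with $z'=g_0z_0$. Since $z(t)\to z_\infty$, part 1 holds with $\xi_0=0$.

Put $\rho_0:=1$. For $0\le j<J$ let $R_j$ be the constant which Proposition \ref{PropTrap} assigns to $\rho_j$, and let $R_J:=2$. Define recursively $\rho_{j+1}:=\rho_j+2R_j$. Then
\begin{equation}\label{chain}
\dist([b],[\exp\h_j])\le\rho_j,\quad N_j(b)\le R_j\quad\Longrightarrow\quad\dist([b],[\exp\h_{j+1}])\le\rho_{j+1}.
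\end{equation}
Indeed, the nearest point $[e^\phi h]$ has distance at most $\rho_j+R_j$ from $[\exp\h_j]$. Since $\phi\perp\h_j$ and the exponential map does not decrease distances, $\|\phi\|\le\rho_j+R_j$.

Put $\bar R:=\rho_{J+1}+1$. Take $T$ large and solve (\ref{beq}) with $b(T)=1$. Consider an interval starting at $T$ on which $(t,b)$ is $\bar R$-admissible. If $N_{-1}\ge1$, then
$$f(N_{-1})\ge f(1)=\la\Phi(e^\nu z_\infty),\nu\ra+o(1)>0$$
by Lemma \ref{LemBasic}. So (\ref{dini}) shows that $N_{-1}\le\rho_0$ on the interval. Proposition \ref{PropTrap}, (\ref{dini}) and (\ref{chain}) now give, by induction, $N_j\le R_j$ for all $j<J$. If $N_J\ge1$, then $\partial^+_tN_J\le C\e_J$ by Lemma \ref{LemRough}. As $\e_J$ is integrable, $N_J\le2$ when $T$ is large. By (\ref{chain}), $\dist([b],[1])\le\bar R-1$. So the solution remains admissible for all time, and Lemma \ref{LemBasic} bounds $b(t)$ uniformly.

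The curve $b(t)e^{x(t)}g_0$ solves the same differential equation as $g(t)$. Their pointwise distance is bounded by Lemma \ref{LemBasic}, which proves (\ref{main}).

The filtration in part 2 is holomorphic because $(g_0A_0-A_\infty)^{0,1}$ has only negative weights for $\ad x$. By (\ref{main}), its step with label $l$ consists of the vectors $e$ with $\log|g(t)e|\le l(t)+O(1)$. By Lemma \ref{LemBasic}, this condition is the same for all starting points in the complexified orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
We may assume that $g_0A_0=A_\infty$ on the discs. In the semistable case this is part of the normal form. In the unstable case the difference has negative $\xi_0$-weights on the discs. We remove it by solving $\bar\partial$-equations there, one weight after the other, and cutting off. This multiplies $g_0$ by an element $n$ with $e^xne^{-x}\to1$, which does not affect Theorem \ref{ThmA}.

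By Lemma \ref{LemBasic}, $b(t)$ is bounded in $C^1$ up to a unitary factor. So it suffices to consider the section $s(t)$ of $e^{x(t)}g_0z_0$. Away from the zeros of $s_\infty$, the map $[s(t)]$ converges smoothly. Near a zero $q$ we have
$$s(t)=\sum_\chi e^{\chi(t)}w^{i_\chi}e_\chi(w),$$
where $\chi$ runs through eigenvalues of $x$, and the $e_\chi$ are holomorphic, nonvanishing and mutually orthogonal. Let $\varrho$ run through the radii tending to zero at which $\max_\chi e^\chi\varrho^{i_\chi}$ is attained by two terms of different degrees. They have the stated form. Lemma \ref{LemNorm}, with $K=H$ and $\e=1/t$, gives $|s|\asymp|w|^{d_q}$ for $|w|\ge t^{-1/2}$. The exponentially small terms of the unstable case do not change this. Hence $\varrho\lesssim t^{-1/2}$.

If $i$ is the degree of the largest term at $w$, then
$$|w\partial_ws-is|\lesssim\Big(|w|+\sum_\varrho\min\Big(\frac{|w|}\varrho,\frac\varrho{|w|}\Big)\Big)|s| .$$
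Dividing by $|w||s|$ gives the gradient bound. At the scale $\varrho$, the map $[s]$ converges on $\C\setminus\{0\}$ to $[\sum w^{i_\chi}e_\chi(0)]$, where the sum is over the maximal terms. This is a nonconstant rational curve in $X$. Along a subsequence, the rescaled $b(t)$ converges modulo gauge to a constant element of $G^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
If $z_*=z_\infty$, take $x=0$. Otherwise every tower of height $0$ has $\|\dot x\|\asymp1/t$, because $x=O(\ell_2)$ would give $\|\Pi_0z\|_z\gtrsim\ell_1^{-C}$. So $\e_0=1/t$, and $\xi_1=\lambda_0$ by \textbf{(T1)}. By optimality, $\xi_1$ is a shortest coefficient of $\ell_1$ among all towers of height $0$.

For $z=z_\infty+\delta$ with $\delta\in W$ we have $\dist([s],u_\infty)\asymp|\delta|/|s|$ pointwise. So the left hand side of (\ref{rate}) is comparable to $\|\Pi_0z\|_z^2$ as soon as either of them is small. Since $x-\ell_1\xi_1=O(\ell_2)$, the weight $\xi_1$ satisfies (\ref{rate}) with $h=1$. Conversely, suppose that $\xi$ and $h$ satisfy (\ref{rate}). Then $e^{c\ell_1\xi}hz'$ is a tower of height $0$ for every $c>1$. Hence $\|\xi_1\|\le\|\xi\|$.
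\end{proof}

\appendix
\section{Linear programming with iterated logarithms}\label{App}

Fourier--Motzkin elimination is valid for linear inequalities with real coefficients and with unknowns in any totally ordered real vector space. It reduces the solvability of a finite system to finitely many nonnegative combinations of its constant terms. It also shows that a real linear functional which is bounded below on a nonempty solution set attains its minimum.

A map $\Lambda\to\Lambda$ is \emph{piecewise linear} if it is built from the identity and from constants by real linear combinations and maxima. For $l\ne0$ let $\ord l$ be the largest $k$ with $l\in\Lambda_k$, and put $\Log l:=\ell_{\ord l+1}$. Put $\ord0:=\infty$ and $\Log0:=0$. Then $\log(1+|l|)=\Log l+O(1)$.

\begin{Lemma}\label{LemZero}
Let $P_0,\dots,P_m:\Lambda\to\Lambda$ be piecewise linear, suppose that all slopes of $P_0$ are negative, and let $c_1,\dots,c_m\in\mathbb R$. Then the map $P_0+\sum_{i\geq1}c_i\Log P_i$ has a zero in $\Lambda$.
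\end{Lemma}

\begin{proof}
The map $P_0$ has a piecewise linear inverse, and we look for a fixed point of $F:=P_0^{-1}(-\sum c_i\Log P_i)$. Piecewise linear maps do not decrease the order of a difference, and $\ord(\Log l-\Log l')\ge\ord(l-l')+1$. So the iterates $l_n:=F^n(0)$ satisfy $\ord(l_{n+1}-l_n)\to\infty$. For each $i$, the order of $P_i(l_n)$ is therefore eventually constant or tends to infinity. In both cases $\Log P_i(l_n)$ converges to an element of $\Lambda$, in the topology defined by the subspaces $\Lambda_k$. Hence $l_n$ converges in $\Lambda$. The limit is a fixed point, because $F$ is continuous.
\end{proof}

\begin{Lemma}\label{LemQP}
Let $\mathfrak t$ be a Euclidean space. Let $\mathcal P\subset\mathfrak t\otimes\Lambda_k$ be the nonempty solution set of finitely many inequalities $\chi(y)+c_\chi\le0$, with $\chi\in\mathfrak t^*$ and $c_\chi\in\Lambda$. Denote by $\lambda(y)$ the coefficient of $\ell_k$ in $y$. Then some $y\in\mathcal P$ minimizes first $|\lambda(y)|$ and then $\la\lambda(y),y\ra$.
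\end{Lemma}

\begin{proof}
The inequalities with $c_\chi\notin\Lambda_k$ hold for all $y$ and can be dropped. The coefficients of $\ell_k$ in the others define a closed polyhedron $Q\subset\mathfrak t$ which contains $\lambda(\mathcal P)$. Let $\lambda$ be the shortest vector of $Q$, and let $y_0\in\mathcal P$. For large $C$ the element
$$y_0+(\lambda-\lambda(y_0))(\ell_k-C\ell_{k+1})$$
lies in $\mathcal P$. To see this, it suffices to check the inequalities which are active at $\lambda$. For these $\chi(\lambda-\lambda(y_0))\ge0$. If this number is zero, the inequality is inherited from $y_0$. If it is positive, the coefficient of $\ell_{k+1}$ is negative for large $C$.

So the first minimum is attained exactly on the nonempty polyhedron $\{y\in\mathcal P\,|\,\lambda(y)=\lambda\}$. As the shortest vector of $Q$, $\lambda$ is a nonnegative combination of the $-\chi$. Hence $\la\lambda,y\ra$ is bounded below on this polyhedron, and attains its minimum there.
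\end{proof}

\end{document}
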